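\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{exam}{Examples}

\begin{document}

\title[A Sharp Threshold for the Fluctuation Symmetry]
{A Sharp Threshold for Large Deviations and the Fluctuation Symmetry of Equilibrium Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study expansive homeomorphisms whose specification gaps grow more slowly than $\log n$. To a continuous potential we attach an exponent $\kappa$ that measures the logarithmic growth of its distortion. If $\kappa=0$, every equilibrium measure is weak Gibbs and obeys the large deviation principle and the Gallavotti--Cohen symmetry. If $\kappa<1$, the rates of large deviations lie between $I/(1+\kappa)$ and $I/(1-\kappa)$, where $I$ is the usual rate function, and the symmetry at the value $p$ is violated by at most $\kappa I(-|p|)/(1-\kappa)$. For each $\kappa\in(0,1)$ all these bounds are attained on the full shift.
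\end{abstract}
\maketitle

\section{Introduction}

The fluctuation theorem is a statement about steady states. It compares the probability that a system produces entropy at rate $p$ during a long time with the probability of the rate $-p$. Both are in general exponentially small. In the thermodynamic formalism, however, a steady state is selected by a variational principle, which involves only averages. It is therefore not obvious that the steady state gives the right weight to exponentially rare trajectories.

Gallavotti and Cohen \cite{GC} obtained the theorem for the SRB measure of a reversible Anosov diffeomorphism, and Maes \cite{M} traced it to the Gibbs property. Maes and Verbitskiy \cite{MV} extended it to an expansive homeomorphism $f$ with specification and a time-reversal $i$. The entropy production of a potential $\phi$ is then $\psi=\phi-\phi\circ i\circ f$, and the steady state is the equilibrium measure $\mu$ of $\phi$. Writing $\sigma_n$ for the time-average of $\psi$ and
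\begin{equation}\label{ratio}
\cR_n(p,\delta)=\frac1n\log\frac{\mu(\sigma_n\in(p-\delta,p+\delta))}{\mu(\sigma_n\in(-p-\delta,-p+\delta))},
\end{equation}
their result is $\lim_{\delta\to0}\lim_{n\to\infty}\cR_n(p,\delta)=p$. They assume that $\phi$ is regular in the sense of Bowen \cite{B}: the oscillation $V_n$ of its ergodic sums on dynamical balls of length $n$ is bounded. This makes $\mu$ a Gibbs measure \cite{HR}.

Cuneo, Jak\v si\'c, Pillet and Shirikyan \cite{CJPS,CJPS2} later treated arbitrary continuous potentials. Their theorems concern ensembles of periodic orbits, and measures that are assumed to be weak Gibbs. An equilibrium measure need not be weak Gibbs \cite{H,R}, so for steady states the problem is to know when it is. Beyond regular potentials, the general answers known to us are symbolic. Pfister and Sullivan \cite{PS2} treat potentials with summable oscillations on subshifts with a decoupling property. Makhmudov and Verbitskiy \cite{MaV} treat the larger class of extensible potentials on the full shift. For expansive systems in which $V_n$ and the specification gaps are $o(\log n)$, Pavlov \cite{P2} proved that the equilibrium measure is unique and fully supported, but these properties do not determine exponential rates.

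We find how much regularity the theorem needs, and how it deteriorates when that regularity is missing. We allow gaps of size $o(\log n)$ and introduce an exponent $\kappa(\phi)\le\limsup V_n/\log n$. It vanishes for regular potentials, for extensible potentials (which may have phase transitions), and whenever $V_n=o(\log n)$. For $\kappa=0$ we prove that every equilibrium measure is weak Gibbs and satisfies the fluctuation symmetry. For $\kappa<1$ we prove
\begin{equation}\label{defect}
\limsup_{\delta\to0}\ \limsup_{n\to\infty}\ |\cR_n(p,\delta)-p|\le\frac{\kappa}{1-\kappa}\,I(-|p|),
\end{equation}
where $I$ is the Legendre transform of $q\mapsto P(\phi+q\psi)-P(\phi)$ and $P$ is the pressure. For every $\kappa\in(0,1)$ we construct a potential with a unique equilibrium measure for which (\ref{defect}) is an equality at all $p\ne0$ where $I$ is finite. Thus distortion $o(\log n)$ suffices for the fluctuation theorem, and distortion $c\log n$ does not, however small $c>0$ is.

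The proof replaces orbit segments at exponentially sparse times and compares the gain in entropy with the cost in energy. Replacement arguments go back to Lanford and Ruelle \cite{LR}; see also \cite{GP}. The new point is that at density $\rho$ the gain per replacement is $\log(1/\rho)$ and the cost is at most about $\kappa\log(1/\rho)$. This balance gives sharp estimates on the scale of large deviations.

Sections 2 and 3 fix the systems and the potentials. Section 4 contains the basic comparison inequality and the Gibbs estimates. We deduce the large deviation bounds in Section 5 and the fluctuation symmetry in Section 6. Section 7 shows that the results are optimal, and Section 8 collects some remarks.

\section{Expansive Homeomorphisms with Sublogarithmic Gaps}

Let $f$ be a homeomorphism of a compact metric space $(X,d)$. Intervals of time are intervals of integers. For a finite set $\Lambda\subset\Z$ and a function $\phi$ put
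\[
d_\Lambda(x,y)=\max_{k\in\Lambda}d(f^kx,f^ky),\qquad S_\Lambda\phi=\sum_{k\in\Lambda}\phi\circ f^k .
\]
A set is $(\Lambda,\eps)$-separated if $d_\Lambda(x,y)>\eps$ for any two of its points $x\neq y$. When $\Lambda=[0,n)$ we write $n$ instead of $\Lambda$. Let $\B_n(x,\eps)=\{y:d_n(x,y)<\eps\}$.

\begin{defn}
The map $f$ is {\bf expansive} with constant $\gamma>0$ if for all $x\ne y$ there is $k\in\Z$ with $d(f^kx,f^ky)\ge\gamma$.
\end{defn}

\begin{defn}\label{spec}
The map $f$ has {\bf specification with sublogarithmic gaps} if for each $\delta>0$ there is a function $g_\delta:\N\to\N$, with $1\le g_\delta(n)=o(\log n)$, such that the following holds. Let $I_1,\dots,I_r$ be intervals with at most $n$ elements each, any two of which have at least $g_\delta(n)$ integers between them. Then for all $x_1,\dots,x_r\in X$ there is $z\in X$ with $d_{I_j}(z,x_j)<\delta$ for every $j$.
\end{defn}

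Unless stated otherwise, $f$ has both properties. The specification property of \cite{MV} is the case of constant $g_\delta$. It holds for transitive Anosov diffeomorphisms of connected manifolds and for mixing subshifts of finite type.

\section{Pressure, Equilibrium Measures and the Distortion Exponent}

Fix $\phi\in C(X)$. For a finite set $E$ and an arbitrary set $A\subset X$ let
\[
\Sigma_n(E)=\sum_{x\in E}e^{S_n\phi(x)},\qquad Z_n(A,\eps)=\sup_E\Sigma_n(E),
\]
the supremum being over the $(n,\eps)$-separated subsets of $A$. The pressure is $P=P(\phi)=\sup_{\eps>0}\limsup_n\frac1n\log Z_n(X,\eps)$.

We use the following facts from \cite{W}. The pressure is finite and equals the supremum of $h_\nu+\int\phi\,d\nu$ over invariant, or over ergodic, probability measures $\nu$. The entropy $h_\nu$ is affine and upper semicontinuous in $\nu$, and it is the average of the entropies of the ergodic components. So the supremum is attained. The maximizers are the {\bf equilibrium measures}, and almost every ergodic component of an equilibrium measure is again one.

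For $u\in C(X)$ put $V_n(u,\eps)=\sup\{|S_nu(x)-S_nu(y)|:d_n(x,y)\le\eps\}$. The next lemma is standard. It lets us work at a fixed scale.

\begin{lem}\label{basic}
Let $0<\eps<\gamma$.
\begin{enumerate}
\item $V_n(u,\eps)=o(n)$ for every $u\in C(X)$.
\item If $\nu$ is ergodic and $\nu(G_n)\to1$, then
\[
\liminf_{n\to\infty}\frac1n\log Z_n(G_n,\eps)\ge h_\nu+\int\phi\,d\nu .
\]
\item $\log Z_n(X,\eps)=nP+o(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness, for each $\eps'>0$ there is $R$ such that $d_{[-R,R]}(x,y)\le\eps$ implies $d(x,y)<\eps'$. This gives (1).

For (2), the ergodic theorem lets us assume that $S_n\phi=n\int\phi\,d\nu+o(n)$ uniformly on $G_n$. If $E$ is a maximal $(n,\eps)$-separated subset of $G_n$, the balls $\B_{n-2R}(f^Rx,\eps')$, $x\in E$, cover $f^RG_n$. By Katok's formula \cite[Theorem 1.1]{K}, the lower exponential growth rate of the number of $(n,\eps')$-balls needed to cover a set of measure at least $1/2$ tends to $h_\nu$ as $\eps'\to0$. This proves (2). Part (3) follows from (2) and the variational principle.
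\end{proof}

We now measure how the energy of an orbit reacts when the orbit is altered on $m$ intervals of time.

\begin{defn}\label{kappa}
A number $a\ge0$ is admissible for $\phi$ if there is $\delta_0>0$ with the following property. For every $\eta>0$ there are $C>0$ and a sequence $r_N=o(N)$ such that
\begin{equation}\label{dist}
|S_\Lambda\phi(x)-S_\Lambda\phi(y)|\le a\,m\log\frac Nm+Cm+\eta|U|+r_N
\end{equation}
whenever $1\le m\le N$, the set $U\subset[0,N)$ is a union of at most $m$ intervals, $\Lambda=[0,N)\setminus U$, and $d_\Lambda(x,y)\le\delta_0$. The {\bf distortion exponent} $\kappa(\phi)\in[0,\infty]$ is the infimum of the admissible numbers.
\end{defn}

On a full shift over a finite alphabet, fix a symbol $*$, and let $x'$ be $x$ with $x_0$ replaced by $*$. Following \cite{MaV}, $\phi$ is called extensible if $\sum_{|k|\le M}[\phi(f^kx)-\phi(f^kx')]$ converges uniformly in $x$ as $M\to\infty$. Potentials with summable oscillations are extensible. In particular, so are those coming from absolutely summable interactions.

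\begin{lem}\label{classes}
\begin{enumerate}
\item $\kappa(\phi)\le\limsup_nV_n(\phi,\delta)/\log n$ for every $\delta>0$.
\item $\kappa(\phi_1+\phi_2)\le\kappa(\phi_1)+\kappa(\phi_2)$, and $\kappa(\phi)=0$ if $\|S_n\phi\|_\infty=o(n)$.
\item An extensible potential, and its restriction to any subshift, has $\kappa=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $V_n(\phi,\delta)\le a\log n+C$ for all $n$. The set $\Lambda$ consists of at most $m+1$ intervals. One of them contributes at most $a\log N+C=o(N)$. By concavity of the logarithm, the others contribute at most $am\log(eN/m)+Cm$.

(2) Subadditivity is clear. If $\|S_n\phi\|_\infty=o(n)$, then $\|S_n\phi\|_\infty\le\eta n+C$ for all $n$, and so $|S_\Lambda\phi|\le\|S_N\phi\|_\infty+\eta|U|+Cm$.

(3) It suffices to treat the full shift. If $x$ and $y$ differ at finitely many sites, the limit $\Delta(x,y)=\lim_M\sum_{|k|\le M}[\phi(f^kx)-\phi(f^ky)]$ exists. It is shift invariant and satisfies $\Delta(x,y)+\Delta(y,z)=\Delta(x,z)$; see \cite[Section 4]{MaV}. The function $u(x)=\Delta(x,x')$ is continuous.

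Let $\Pi_j$ replace all coordinates of index less than $j$ by $*$, let $\bar*$ be the constant sequence, and put $\chi=u\circ\Pi_0$. Since $f^k\Pi_j=\Pi_{j-k}f^k$, telescoping gives, for every invariant $\nu$,
\[
\int\chi\,d\nu=\lim_{M\to\infty}\int(\phi\circ\Pi_{-M}-\phi\circ\Pi_{M+1})\,d\nu=\int\phi\,d\nu-\phi(\bar*).
\]
Hence the ergodic sums of $\phi-\chi-\phi(\bar*)$ are uniformly $o(n)$. By (2) it is enough to show that $\kappa(\chi)=0$.

Let $x,y$ agree on $\Lambda$. At a cost $o(N)$ we may assume that both equal $*$ outside $[0,N)$. Let $z$ agree with them on $\Lambda$ and equal $*$ elsewhere. Erasing the symbols of $x$ from left to right gives $\Delta(x,\bar*)=S_N\chi(x)$. Erasing only those in $U$ gives $\Delta(x,z)=\sum_{j\in U}u(f^jx^{(j)})$, where $x^{(j)}$ agrees with $\Pi_jx$ on $[j-R,\infty)$ whenever $[j-R,j]\subset U$. Taking $R$ large, we get $|\Delta(x,z)-S_U\chi(x)|\le\eta|U|+Cm$. Thus $S_\Lambda\chi(x)$ is within $\eta|U|+Cm$ of $\Delta(z,\bar*)$. The same holds for $y$.
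\end{proof}

\begin{exam}
For an Anosov diffeomorphism, every potential with modulus of continuity $o(1/|\log r|)$ has $V_n=o(\log n)$, and hence $\kappa=0$. On a shift space let
\[
\var_n\phi=\sup\{|\phi(x)-\phi(y)|:x_k=y_k\text{ for }0\le k<n\}.
\]
Then $\kappa(\phi)\le\limsup_nn\var_n\phi$. For instance, let $\phi(x)=1/(k\log k)$, where $k-2$ is the length of the initial run of $*$'s in $x_0x_1\dots$. This potential has $\kappa=0$, and it is neither regular nor extensible.
\end{exam}

\section{A Comparison Inequality and Gibbs Estimates}

Fix $0<\eps<\gamma/2$. Write $Z_n(A)=Z_n(A,\eps)$ and $B^{+}=\bigcup_{x\in B}\B_n(x,\eps)$. The following inequality is the basis of all our positive results.

\begin{thm}[Comparison]\label{comp}
Let $a>\kappa(\phi)$ and $\eta>0$. There is $n_0$ such that for all $n\ge n_0$, all equilibrium measures $\mu$ of $\phi$, all Borel sets $A,B$ and all $\rho\in(0,1)$,
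\begin{equation}\label{master}
\bigl(\mu(A)-\rho\bigr)\,Z_n(B)\le e^{\eta n}\rho^{-a}\,\bigl(\mu(B^+)+\rho\bigr)\,Z_n(A).
\end{equation}
\end{thm}

\begin{proof}
Both sides are affine in $\mu$, so we may take $\mu$ ergodic. We may also assume $\mu(A)>\rho$ and $B\ne\emptyset$. Put $b=\mu(B^+)$, and let $F\subset B$ be a nonempty $(n,\eps)$-separated set. In long typical orbits we shall replace some visits to $A$ by orbit segments from $F$. The total weight of the resulting orbits is limited by the pressure.

\smallskip\noindent{\it Step 1: parameters.}
Choose an admissible $a'<a$, with its $\delta_0$, and let $\delta=\min(\eps/3,\delta_0/5)$. Put
\[
s=n+\log\frac1\rho,\quad M=\lceil e^{3s}\rceil,\quad g=g_\delta(M),\quad \ell=n+2g,\quad\theta=\frac\rho{2\ell}.
\]
The assumption on the gaps gives $g=o(s)$. So for $n_0$ large we have $\ell\le2s$ and $\theta M\ge2s$. For a large integer $N$ put $m=\lfloor\theta N\rfloor$ and $m'=m+\lceil N/M\rceil$. Then
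\begin{equation}\label{par}
N/m\le4\ell/\rho,\qquad m'\le(1+1/s)m\le2m\le N .
\end{equation}
We shall let $N\to\infty$ with everything else fixed. Below, $o(s)$ denotes a quantity that is bounded, for all large $N$, by a function of $s$ which is $o(s)$ and does not depend on $\mu$, $A$, $B$ or $F$.

\smallskip\noindent{\it Step 2: choice of the times.}
Let $G_N$ be the set of points that visit $A$ at least $N\mu(A)/2$ times during $[0,N-n]$, and visit $B^+$ at most $N(b+\rho)$ times during $[0,N)$. Then $\mu(G_N)\to1$. By Lemma \ref{basic}(2) there is an $(N,2\eps)$-separated set $E\subset G_N$ with $\Sigma_N(E)\ge e^{NP-o(N)}$.

For each $y\in E$, select greedily visits to $A$ in $[0,N-n]$ that are at least $\ell$ apart. We get at least $N\mu(A)/(2\ell)\ge m\mu(A)/\rho$ of them. For a set $T$ of $m$ times, let $E_T$ consist of those $y\in E$ whose selected times contain $T$. We consider only sets $T$ with $E_T\ne\emptyset$. Since $\binom km\ge(k/m)^m$,
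\begin{equation}\label{gain}
\sum_T\Sigma_N(E_T)\ge\bigl(\mu(A)/\rho\bigr)^me^{NP-o(N)}.
\end{equation}

\smallskip\noindent{\it Step 3: replacement.}
Given $T$, put
\[
U=[0,N)\cap\Bigl(\,\bigcup_{t\in T}[t-g,t+n+g)\ \cup\ \bigcup_{j\ge0}[jM,jM+g)\Bigr),
\]
$\Lambda=[0,N)\setminus U$ and $\Gamma=U\setminus\bigcup_{t\in T}[t,t+n)$. The set $U$ is a union of at most $m'$ intervals of length at most $\ell$. Hence $|U|\le4sm$. Also $|\Gamma|\le2gm'=m\,o(s)$. The components of $\Lambda$ and the intervals $[t,t+n)$, $t\in T$, have length at most $M$, with at least $g$ integers between any two of them.

Fix a maximal $(N,\delta/2)$-separated set $D\subset X$, the same for all $T$. Let $E_T'$ be a maximal $(\Lambda,3\delta)$-separated subset of $E_T$. By Definition \ref{spec}, for each $y'\in E_T'$ and each $v=(v_t)\in F^T$ we can choose $w=w(T,y',v)\in D$ with
\begin{equation}\label{shadow}
d_\Lambda(w,y')<\tfrac32\delta,\qquad d_n(f^tw,v_t)<\tfrac32\delta\quad(t\in T).
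\end{equation}
For fixed $T$ the map $(y',v)\mapsto w$ is injective, by the separation of $E_T'$ and $F$.

\smallskip\noindent{\it Step 4: weights.}
Partition $E_T$ into classes $E_T(y')$, $y'\in E_T'$, such that $d_\Lambda(y,y')\le3\delta$ for $y\in E_T(y')$. For such $y$ and $w=w(T,y',v)$ we have $d_\Lambda(y,w)\le\delta_0$. By (\ref{dist}) and (\ref{par}), for every $\eta'>0$ and all large $N$,
\[
S_\Lambda\phi(y)-S_\Lambda\phi(w)\le m\Bigl[a'\Bigl(1+\frac1s\Bigr)\log\frac{4\ell}\rho+2C(\eta')+4\eta's+1\Bigr].
\]
Since $\eta'$ is arbitrary,
\begin{equation}\label{outer}
S_\Lambda\phi(y)\le S_\Lambda\phi(w)+m\bigl[a'\log(1/\rho)+o(s)\bigr].
\end{equation}

Let $A_0$ be a maximal $(n,\eps)$-separated subset of $A$, and cover $X$ by $Q$ cells of diameter at most $2\eps$. For $y\in E_T(y')$ record two things: for each $t\in T$, a point $u_t\in A_0$ with $d_n(f^ty,u_t)\le\eps$; and for each $k\in\Gamma$, a cell containing $f^ky$. Two points of $E_T(y')$ with the same record are at $d_N$-distance at most $2\eps$, so they coincide. Summing over records,
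\[
\sum_{y\in E_T(y')}e^{S_U\phi(y)}\le\bigl(Z_n(A)e^{V_n(\phi,\eps)}\bigr)^m\bigl(Qe^{\|\phi\|_\infty}\bigr)^{|\Gamma|}.
\]
On the other hand, (\ref{shadow}) gives
\[
\sum_{t\in T}S_n\phi(v_t)\le S_U\phi(w)+mV_n(\phi,\eps)+|\Gamma|\,\|\phi\|_\infty .
\]
Here $V_n(\phi,\eps)=o(s)$ by Lemma \ref{basic}(1). Together with (\ref{outer}), these estimates yield
\begin{equation}\label{weight}
\Sigma_N(E_T(y'))\prod_{t\in T}e^{S_n\phi(v_t)}\le e^{S_N\phi(w)}\bigl(Z_n(A)\rho^{-a'}e^{o(s)}\bigr)^m.
\end{equation}

\smallskip\noindent{\it Step 5: multiplicity.}
Fix $w=w(T_0,y_0,v^0)$. By (\ref{shadow}), every $T$ that leads to this $w$ is a subset of
\[
H=\{t\in[0,N-n]:\ d_n(f^tw,x)<\tfrac32\delta\text{ for some }x\in F\}.
\]
Let $U_0$ be the set $U$ belonging to $T_0$. If $t\in H$ and $[t,t+n)$ misses $U_0$, then $f^ty_0\in B^+$, because $3\delta\le\eps$. As $y_0\in G_N$, there are at most $N(b+\rho)$ such $t$. The number of $t$ for which $[t,t+n)$ meets $U_0$ is at most $2\ell m'\le2\rho N$. So $|H|\le3N(b+\rho)$, and the number of sets $T$ leading to $w$ is at most
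\begin{equation}\label{mult}
\binom{|H|}m\le\Bigl(\frac{e|H|}m\Bigr)^m\le\Bigl(\frac{12e\ell(b+\rho)}\rho\Bigr)^m.
\end{equation}

\smallskip\noindent{\it Step 6: conclusion.}
Sum (\ref{weight}) over $T$, $y'$ and $v$. Using (\ref{gain}), (\ref{mult}) and $\Sigma_N(D)\le e^{NP+o(N)}$, we find
\[
\Bigl(\frac{\mu(A)}\rho\,\Sigma_n(F)\Bigr)^m\le\Bigl(\frac{b+\rho}\rho\,Z_n(A)\rho^{-a'}e^{o(s)}\Bigr)^me^{o(N)}.
\]
Take $m$-th roots, let $N\to\infty$, and take the supremum over $F$. For $n_0$ large, $o(s)\le\eta n+(a-a')\log(1/\rho)$, and (\ref{master}) follows.
\end{proof}

Let $\pi_n(A)=e^{-nP}Z_n(A)$. This is the mass that the Gibbs prescription would give to $A$.

\begin{thm}[Gibbs estimates]\label{gibbs}
Let $\kappa=\kappa(\phi)<1$. Uniformly over equilibrium measures $\mu$ and nonempty Borel sets $A$,
\begin{equation}\label{sets}
\log\mu(A)\le\frac{\log\pi_n(A)}{1+\kappa}+o(n),\qquad
\log\mu(A^+)\ge\frac{\log\pi_n(A)}{1-\kappa}-o(n).
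\end{equation}
If $\eps<\gamma/4$, then uniformly in $x\in X$,
\[
\frac{S_n\phi(x)-nP}{1-\kappa}-o(n)\le\log\mu(\B_n(x,\eps))\le\frac{S_n\phi(x)-nP}{1+\kappa}+o(n).
\]
The upper bounds hold for every finite $\kappa$. In particular, if $\kappa=0$, every equilibrium measure is {\bf weak Gibbs}: $\mu(\B_n(x,\eps))=e^{S_n\phi(x)-nP+o(n)}$ uniformly in $x$.
\end{thm}

\begin{proof}
If $\mu(A)>0$, apply (\ref{master}) with $B=X$ and $\rho=\mu(A)/2$. This gives
\[
(\mu(A)/2)^{1+a}\le2e^{\eta n}Z_n(A)/Z_n(X).
\]
Now let $\kappa<a<1$ and apply (\ref{master}) to the pair $(X,A)$. Letting $\rho\to0$ shows that $\mu(A^+)>0$. Then $\rho=\mu(A^+)/2$ gives
\[
Z_n(A)/Z_n(X)\le6e^{\eta n}(\mu(A^+)/2)^{1-a}.
\]
We have $\log Z_n(X)=nP+o(n)$, and $\frac1n\log\pi_n(A)$ is uniformly bounded. Since $a>\kappa$ and $\eta>0$ are arbitrary, (\ref{sets}) follows.

The lower bound for balls is the case $A=\{x\}$. For the upper bound use (\ref{sets}) at scale $2\eps$, noting that an $(n,2\eps)$-separated subset of $\B_n(x,\eps)$ has at most one point.
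\end{proof}

\section{Large Deviations}

Let $\psi\in C(X)$ be any observable. Let $[\underline p,\overline p]$ be the set of values of $\int\psi\,d\nu$ over invariant $\nu$, and define
\begin{equation}\label{rate}
I(p)=\inf\Bigl\{P-h_\nu-\int\phi\,d\nu:\ \nu\text{ invariant},\ \int\psi\,d\nu=p\Bigr\}.
\end{equation}
This function is convex, lower semicontinuous, and finite exactly on $[\underline p,\overline p]$. It is therefore continuous on that interval. The variational principle and convex duality give
\[
I(p)=\sup_{q\in\R}\bigl(qp-P(\phi+q\psi)+P(\phi)\bigr).
\]
For an open interval $J$ that meets $[\underline p,\overline p]$ put
\[
I(J)=\inf_JI=\inf_{\overline J}I,\qquad X_n(J)=\{x:\tfrac1nS_n\psi(x)\in J\}.
\]
We may always take $J$ bounded. Write $J'\Subset J$ if $\overline{J'}\subset J$. In that case $X_n(J')^+\subset X_n(J)$ for large $n$, by Lemma \ref{basic}(1). Moreover, $I(J)$ changes little when the endpoints of $J$ are moved slightly.

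The next lemma is of a familiar type (compare \cite{PS1,CJPS}) and needs only the continuity of $\phi$.

\begin{lem}\label{micro}
$\lim_n\frac1n\log\pi_n(X_n(J))=-I(J)$.
\end{lem}

\begin{proof}
Let $\eta>0$. For $p\in\overline J$ choose $q$ with $qp-P(\phi+q\psi)+P(\phi)>I(J)-\eta$. If $L$ is a small interval around $p$, then $S_n\phi\le S_n(\phi+q\psi)-nqp+n\eta$ on $X_n(L)$. So $\pi_n(X_n(L))\le e^{-n(I(J)-3\eta)}$ for large $n$. Finitely many such $L$ cover $\overline J$, which gives the upper bound.

Now let $\nu$ be invariant with $\int\psi\,d\nu\in J$. The barycentre of a probability measure on a bounded subset of $\R^2$ lies in the convex hull of that subset. Hence some finite convex combination $\sum\lambda_j\nu_j$ of ergodic measures, with $\lambda_j>0$, has the same values of $\int\psi$ and $h+\int\phi$ as $\nu$. Put $n_j=\lfloor\lambda_jn\rfloor-g_{\eps/2}(n)$. By Lemma \ref{basic}(2) there are $(n_j,2\eps)$-separated sets $E_j$ on which $S_{n_j}\psi=n_j\int\psi\,d\nu_j+o(n)$, and with
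\[
\log\Sigma_{n_j}(E_j)\ge n_j\Bigl(h_{\nu_j}+\int\phi\,d\nu_j\Bigr)-o(n).
\]
Join one segment from each $E_j$, with precision $\eps/2$, in all possible ways. We get an $(n,\eps)$-separated set. By Lemma \ref{basic}(1) it lies in $X_n(J)$ for large $n$, and its weight is at least $\exp(n(h_\nu+\int\phi\,d\nu)-o(n))$.
\end{proof}

\begin{thm}[Large deviations]\label{LD}
Let $\kappa=\kappa(\phi)<1$, let $\mu$ be any equilibrium measure of $\phi$, and let $\psi\in C(X)$. For every open interval $J$ that meets $[\underline p,\overline p]$,
\[
-\frac{I(J)}{1-\kappa}\le\liminf_{n\to\infty}\frac1n\log\mu(X_n(J))\le\limsup_{n\to\infty}\frac1n\log\mu(X_n(J))\le-\frac{I(J)}{1+\kappa}.
\]
For $\kappa=0$ the limit exists and equals $-I(J)$.
\end{thm}

\begin{proof}
Apply the first bound in (\ref{sets}) to $X_n(J)$, and the second to $X_n(J')$ with $J'\Subset J$. Then use Lemma \ref{micro} and let $J'$ increase to $J$.
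\end{proof}

\section{Fluctuation Symmetry}

We add one assumption.

\begin{itemize}
\item[{\bf R)}] {\bf Reversibility.} There is a continuous involution $i$ of $X$ with $i\circ f\circ i=f^{-1}$.
\end{itemize}

From now on $\psi=\phi-\phi\circ i\circ f$ and $\sigma_n=\frac1nS_n\psi$. The map $\nu\mapsto\hat\nu=i_*\nu$ is an involution of the set of invariant measures. It preserves entropy, and
\[
\int\psi\,d\hat\nu=-\int\psi\,d\nu,\qquad\int\phi\,d\hat\nu=\int\phi\,d\nu-\int\psi\,d\nu .
\]
Hence $[\underline p,\overline p]=[-p^*,p^*]$ for some $p^*\ge0$, and (\ref{rate}) gives the known identity \cite{MV,CJPS}
\begin{equation}\label{sym}
I(-p)=I(p)+p,\qquad|p|\le p^*.
\end{equation}
This identity holds for every continuous potential. The next theorem says to what extent it is visible in the steady state.

\begin{thm}[Fluctuation Symmetry]\label{FT}
Assume R). Let $\mu$ be any equilibrium measure of $\phi$, let $|p|\le p^*$, and define $\cR_n$ by (\ref{ratio}).
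\begin{enumerate}
\item If $\kappa(\phi)=0$, then $\displaystyle\lim_{\delta\to0}\lim_{n\to\infty}\cR_n(p,\delta)=p$.
\item If $\kappa=\kappa(\phi)<1$, then
\[
\limsup_{\delta\to0}\ \limsup_{n\to\infty}\ |\cR_n(p,\delta)-p|\le\frac\kappa{1-\kappa}\,I(-|p|).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{LD} and (\ref{sym}).

For (2), estimating numerator and denominator separately would lose the sharp constant, so we compare them directly. Let $J_1,J_2$ be the two intervals in (\ref{ratio}), in either order, and put $m_j=\mu(X_n(J_j))$. These numbers are positive for large $n$. Apply (\ref{master}) with $A=X_n(J_1)$, $B=X_n(J_2')$ for $J_2'\Subset J_2$, and $\rho=\frac12\min(m_1,m_2)$. For large $n$ we get
\[
\frac{m_1}{m_2}\le3e^{\eta n}\rho^{-a}\,\frac{\pi_n(X_n(J_1))}{\pi_n(X_n(J_2'))}.
\]
Bound $\rho$ from below by Theorem \ref{LD} and use Lemma \ref{micro}. Then let $a\downarrow\kappa$, $\eta\downarrow0$ and $J_2'\uparrow J_2$. The result is
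\[
\limsup_{n\to\infty}\frac1n\log\frac{m_1}{m_2}\le I(J_2)-I(J_1)+\frac\kappa{1-\kappa}\max\bigl(I(J_1),I(J_2)\bigr).
\]
Use this for both orders and let $\delta\to0$. By (\ref{sym}), $\max(I(p),I(-p))=I(-|p|)$, and the claim follows.
\end{proof}

The dissipativity criterion of \cite[Theorem 5.2]{MV} extends as well. In particular, when several phases coexist, either all of them produce entropy or none does.

\begin{thm}[Dissipativity]
Assume R) and $\kappa(\phi)=0$, and let $\mu$ be an equilibrium measure of $\phi$. The following are equivalent:
\begin{itemize}
\item[1)] $p^*>0$;
\item[2)] $\mu$ is not an equilibrium measure of $\phi\circ i$;
\item[3)] $\int\psi\,d\mu>0$.
\end{itemize}
\end{thm}

\begin{proof}
Since $P(\phi\circ i)=P(\phi)$, we have $\int\psi\,d\mu=P(\phi\circ i)-h_\mu-\int\phi\circ i\,d\mu$. So 2) and 3) are equivalent, and 3) clearly implies 1).

Next, $i\circ f^k=f^{N-1-k}\circ i\circ f^{N-1}$ and $i$ is uniformly continuous. Reflecting $U$ in (\ref{dist}) therefore shows that $\kappa(\phi\circ i)=0$. If 2) fails, Theorem \ref{gibbs} makes $\mu$ weak Gibbs for both $\phi$ and $\phi\circ i$. Then $S_n(\phi-\phi\circ i)=o(n)$ uniformly, so $p^*=0$.
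\end{proof}

\section{Sharpness}

Let $f$ be the left shift on $X=\{-1,1\}^\Z$, with $d(x,y)=2^{-\min\{|k|:x_k\ne y_k\}}$, and let $(ix)_k=-x_{-k}$. Then R) holds and $\gamma=1$. We take $\eps=1/4$.

\begin{thm}\label{sharp}
For each $c\in(0,1)$ there is $\phi\in C(X)$ with a unique equilibrium measure $\mu$ and with the following properties.
\begin{enumerate}
\item $\limsup_nn\var_n\phi=\kappa(\phi)=c$, and $p^*>0$.
\item For every open interval $J$ that meets $[-p^*,p^*]$,
\[
\liminf_{n\to\infty}\frac{\log\mu(\sigma_n\in J)}n=-\frac{I(J)}{1-c},\quad
\limsup_{n\to\infty}\frac{\log\mu(\sigma_n\in J)}n=-\frac{I(J)}{1+c}.
\]
\item For every $0<p\le p^*$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\cR_n(p,\delta)=p+\frac c{1-c}\,I(-p)>p.
\]
\end{enumerate}
\end{thm}

The potential will be a sum of perturbations, each of which changes the probability of one rare event. They are modelled on Hofbauer's potentials \cite{H}, with the waiting time for that event in place of the length of a run.

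Let $\chi$ depend on finitely many of the coordinates $x_0,x_1,\dots$. It has a unique equilibrium measure $\nu$, which is Markov and fully supported. There is $K\ge2$ such that, for all words $u,v$ and all $x$ and $n$,
\begin{equation}\label{markov}
\frac1K\le\frac{\nu[uv]}{\nu[u]\,\nu[v]}\le K,\qquad
\frac1K\le\frac{\nu[x_0\dots x_{n-1}]}{e^{S_n\chi(x)-nP(\chi)}}\le K .
\end{equation}
We identify a set of words of length $n$ with a union of $n$-cylinders. For such a set $A$, let $\tau(x)\in[n,\infty]$ be the length of the shortest prefix of $x_0x_1\dots$ that contains a word of $A$. For real $R\ge n$ define
\[
W_R=\frac c\tau\,1_{\{\tau\le R\}}.
\]
This function is locally constant, and
\begin{equation}\label{varW}
0\le W_R\le c/n,\qquad\var_jW_R\le c/j,\qquad\var_jW_R=0\ \text{ for }j\ge R.
\end{equation}

\begin{lem}\label{pert}
There are $b$ and $n_*$, depending only on $c$, such that the following holds whenever $n\ge\max(n_*,K)$ and $0<\alpha=\nu(A)\le e^{-\sqrt n}$.
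\begin{itemize}
\item[$(-)$] For some $R\ge n$, the equilibrium measure $\nu^-$ of $\chi-W_R$ satisfies
\[
\nu^-(A)\le n^b\alpha^{1/(1-c)},\qquad\nu^-(B)\ge\frac{\nu(B)}{2n^2}-4n\alpha
\]
for every union $B$ of $n$-cylinders.
\item[$(+)$] For some $R\ge n$, the equilibrium measure $\nu^+$ of $\chi+W_R$ satisfies
\[
\nu^+(A)\ge\frac{\alpha^{1/(1+c)}}{n^b\log(1/\alpha)}.
\]
\end{itemize}
\end{lem}

\begin{proof}
For a locally constant $u$, (\ref{markov}) gives
\[
\cP(u):=P(\chi+u)-P(\chi)=\lim_{N\to\infty}\frac1N\log\int e^{S_Nu}\,d\nu .
\]
If $\nu'$ is the equilibrium measure of $\chi+u$, the variational principle gives
\begin{equation}\label{tangent}
\int u'\,d\nu'\le\cP(u+u')-\cP(u).
\end{equation}
We write $W$ for $W_R$. For $n_*$ large we have $8nK^3\alpha\le1$.

\smallskip\noindent{\it Step 1: words avoiding $A$.}
Call a word free if it contains no word of $A$. Let $q_l$ be the measure of the free words of length $l$, so that $q_l=1$ for $l<n$. We claim that $q_{l+1}\ge(1-2K\alpha)q_l$. The proof is the induction familiar from the Lov\'asz local lemma. For $l+1\ge n$ we have $q_l-q_{l+1}\le K\alpha q_{l+1-n}$, and the induction hypothesis gives $q_{l+1-n}\le(1-2K\alpha)^{-n}q_l\le2q_l$. This proves the claim. In particular, $q_{l-j}\le2q_l$ for $0\le j\le\min(l,n)$.

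A concatenation of two free words is free unless a word of $A$ crosses the junction, and this can happen in fewer than $n$ positions. So
\[
q_{l+l'}\ge(K^{-1}-4nK^2\alpha)\,q_lq_{l'}\ge q_lq_{l'}/(2K).
\]
By Fekete's lemma the limit $\beta=-\lim\frac1l\log q_l$ exists, and
\begin{equation}\label{free}
q_l\le2Ke^{-\beta l},\qquad0\le\beta\le4K\alpha\le1/n .
\end{equation}
Also $\cP(-W)\ge-\beta$, because $S_NW(x)=0$ when the first $N+\lceil R\rceil$ symbols of $x$ form a free word.

\smallskip\noindent{\it Step 2: the bound on $\nu^-(A)$.}
In $x_0\dots x_{N-1}$ select disjoint occurrences of words of $A$ greedily from the left. Suppose there are $r$ of them. The remaining pieces are free words, of lengths $l_1,\dots,l_{r+1}\ge0$, and $S_N1_A(x)\le n(r+1)$. Put $t_j=l_j+n$. At $k$ steps before the start of the $j$-th occurrence we have $\tau\le k+n$. Summing over $0\le k\le l_j$ and over $j\le r$ gives
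\[
S_NW(x)\ge\sum_{j=1}^rc\log\frac{\min(t_j,R)}n .
\]
The set of $x$ with given $r,l_1,\dots,l_r$ has measure at most $K^{2r}\alpha^r\prod_{j\le r+1}q_{l_j}$. Use (\ref{free}) and multiply by $e^{(N-t_1-\dots-t_r)/R}\ge1$. This gives
\[
\int e^{S_N(-W+1_A/n)}\,d\nu\le2eK\,e^{-\beta N+N/R}\sum_{r\ge0}\Theta^r,
\]
where
\[
\Theta=2e^2K^3\alpha\,n^c\sum_{t\ge1}\frac{e^{-t/R}}{\min(t,R)^c}\le\frac{30K^3n\alpha R^{1-c}}{1-c}.
\]
Choose $R$ so that the last expression equals $1/2$. Then $R\ge n$ if $n_*$ is large, and $\cP(-W+1_A/n)\le-\beta+1/R$. By (\ref{tangent}), $\nu^-(A)\le n/R$, which is the required bound.

\smallskip\noindent{\it Step 3: the bound on $\nu^-(B)$.}
Cut time into consecutive blocks of length $n$. Given the earlier blocks, each block lies in $B$ with $\nu$-probability at least $\nu(B)/K$. Hence
\[
\cP(-1_B)\le\frac1n\log\Bigl(1-(1-e^{-1})\frac{\nu(B)}K\Bigr)\le-\frac{\nu(B)}{2Kn}.
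\]
By (\ref{tangent}) and $W\ge0$,
\[
\nu^-(B)\ge\cP(-W)-\cP(-W-1_B)\ge-\beta-\cP(-1_B).
\]
This completes the proof of $(-)$.

\smallskip\noindent{\it Step 4: the bound on $\nu^+(A)$.}
Now let $j=\lceil(2eK^2/\alpha)^{1/(1+c)}\rceil$ and $R=jn$. For $n_*$ large, $j\alpha\le K$. Let $G$ be the set of words of length $2R$ such that at least one of the $j$ consecutive $n$-blocks of the second half lies in $A$. Then
\[
\nu(G)\ge1-(1-\alpha/K)^j\ge j\alpha/(2K).
\]
Summing $W$ over the times leading up to that block gives $S_{2R}W\ge c\log j$ on $G$. Therefore
\[
\int e^{S_{2Rr}W}\,d\nu\ge\bigl(j^c\nu(G)/K\bigr)^r\ge e^r,
\]
and $\cP(W)\ge1/(2R)$. We have $\nu^+(\tau=t)\le\nu^+(A)$ for each finite $t$. So (\ref{tangent}), with $u=W$ and $u'=-W$, gives
\[
\frac1{2R}\le\cP(W)\le\int W\,d\nu^+\le\nu^+(A)\log R .
\]
As $R\le11n^3\alpha^{-1/(1+c)}$, this proves $(+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
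Let $(J_k,\omega_k)_{k\ge1}$ list all pairs consisting of a bounded open interval with rational endpoints and a sign, each pair infinitely often. We construct locally constant potentials $\phi_k$. Their equilibrium measures, constants in (\ref{markov}) and entropy productions are denoted by $\mu_k$, $K_k$ and $\psi_k$. Start with $\phi_0(x)=x_0$ and $n_0=R_0=2$.

Given $\phi_{k-1}$, choose an integer
\[
n_k\ge\max(n_*,\,K_{k-1},\,2n_{k-1},\,kR_{k-1})
\]
so large that the following holds: every equilibrium measure of every continuous potential within $2/n_k$ of $\phi_{k-1}$ agrees with $\mu_{k-1}$ on $n_{k-1}$-cylinders up to a factor $e^{\pm1/k}$. This is possible because $\mu_{k-1}$ is unique and fully supported, and entropy is upper semicontinuous.

For an interval $J$, let $A_k(J)$ be the union of the $n_k$-cylinders that meet $\{S_{n_k}\psi_{k-1}/n_k\in J\}$. If $0<\mu_{k-1}(A_k(J_k))\le e^{-\sqrt{n_k}}$, apply part $(\omega_k)$ of Lemma \ref{pert} to $\chi=\phi_{k-1}$ and $A=A_k(J_k)$. It supplies $R_k$, and we put $\phi_k=\phi_{k-1}+\omega_kW_{R_k}$. Otherwise put $\phi_k=\phi_{k-1}$ and $R_k=n_k$.

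By (\ref{varW}), the limit $\phi=\lim\phi_k$ exists and $\|\phi-\phi_{k-1}\|_\infty\le2/n_k$. Any equilibrium measure $\mu$ of $\phi$ therefore satisfies
\begin{equation}\label{close}
e^{-1/(k+1)}\mu_k(B)\le\mu(B)\le e^{1/(k+1)}\mu_k(B)
\end{equation}
for all unions $B$ of $n_k$-cylinders. So $\mu=\lim\mu_k$ is unique. For $R_{k-1}\le j<R_k$,
\[
\var_j\phi\le\frac cj+\frac2{n_{k+1}}\le\Bigl(c+\frac2{k+1}\Bigr)\frac1j .
\]
Hence $\kappa(\phi)\le\limsup_jj\var_j\phi\le c$. At the fixed point $\dots111\dots$ we have $\psi\ge2-4/n_1\ge1$, so $p^*\ge1$.

Write $n=n_k$ and let $k\to\infty$. From $K_{k-1}\le n$ and $n\|\phi-\phi_{k-1}\|_\infty\le2$ we get $\mu_{k-1}(B)=e^{o(n)}\pi_n(B)$, uniformly over unions $B$ of $n$-cylinders. Here $\pi_n$ refers to the limit potential $\phi$. Also $|S_n\psi-S_n\psi_{k-1}|\le4$. So for $J'\Subset J\Subset J''$ and large $k$, Lemma \ref{basic}(1) gives
\begin{equation}\label{sandwich}
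X_n(J')\subset A_k(J)\subset X_n(J'').
\end{equation}
By Lemma \ref{micro}, $\frac1{n_k}\log\mu_{k-1}(A_k(J))\to-I(J)$ for each bounded open interval $J$ that meets $[-p^*,p^*]$.

Let $J$ have rational endpoints and $0<I(J)<\infty$. Then the perturbation is made at all large $k$ with $J_k=J$. Along the $k$ with $(J_k,\omega_k)=(J,-)$, Lemma \ref{pert} and (\ref{close}) give
\begin{equation}\label{minus}
\mu(A_k(J))\le e^{-nI(J)/(1-c)+o(n)},\qquad\mu(A_k(L))\ge e^{-nI(L)-o(n)},
\end{equation}
for every bounded open interval $L$ with $I(L)<I(J)$. Along the $k$ with $(J_k,\omega_k)=(J,+)$ they give
\begin{equation}\label{plus}
\mu(A_k(J))\ge e^{-nI(J)/(1+c)-o(n)}.
\end{equation}

We now prove (2). Theorem \ref{LD} places both limits between $-I(J)/(1-c)$ and $-I(J)/(1+c)$, which settles the case $I(J)=0$. If $I(J)>0$, apply (\ref{minus}) to a slightly larger rational interval and (\ref{plus}) to a slightly smaller one. By (\ref{sandwich}), both extreme values are attained.

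Since $I(-p^*)\ge p^*>0$, property (2) and Theorem \ref{LD} exclude $\kappa(\phi)<c$. This completes the proof of (1).

For (3), take a rational interval $J$ with
\[
(-p-\delta,-p+\delta)\Subset J\subset(-p-2\delta,-p+2\delta),
\]
and let $L=(p-\delta/2,p+\delta/2)$. For small $\delta$, (\ref{sym}) gives $I(L)\le I(p)<I(J)$. By (\ref{sandwich}) and (\ref{minus}),
\[
\limsup_{n\to\infty}\cR_n(p,\delta)\ge\frac{I(J)}{1-c}-I(p).
\]
As $\delta\to0$, the right side tends to $p+cI(-p)/(1-c)$. Theorem \ref{FT}(2) gives the opposite inequality.
\end{proof}

\section{Concluding Remarks}

\noindent{\bf 1)} The assumption on the gaps is sharp as well. For each $c>0$, Pavlov \cite[Theorem 1.1]{P1} constructed a subshift $(Y,T)$ with gaps at most $c\log n+O(1)$ that has two measures of maximal entropy $\nu_1,\nu_2$ with disjoint supports. Let $u$ be the indicator of a clopen set that contains the support of $\nu_1$ and misses that of $\nu_2$. On $Y\times Y$ take $f=T\times T^{-1}$, $i(x,y)=(y,x)$ and $\phi(x,y)=u(x)$. This system is expansive and reversible, its gaps are at most $c\log n+O(1)$ at each scale, and $\phi$ is locally constant. The measure $\nu_1\times\nu_2$ maximizes both the entropy and the integral of $\phi$, so it is an equilibrium measure. Under it $\sigma_n=1$ almost surely, and the fluctuation symmetry fails.

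\medskip
\noindent{\bf 2)} Theorem \ref{FT}(1) contains the fluctuation theorem of \cite{MV}, since regular potentials have $\kappa=0$. By Lemma \ref{classes}, Theorem \ref{gibbs} contains the weak Gibbs statement of \cite{MaV}. It also contains that of \cite{PS2} on subshifts satisfying Definition \ref{spec}. The decoupling condition of \cite{PS2} is of a different kind, and we do not claim to cover all of its subshifts.

\medskip
\noindent{\bf 3)} Consider a transitive $C^1$ Anosov diffeomorphism of a connected manifold with a $C^1$ time-reversal, and let $-\phi$ be the logarithm of the unstable Jacobian. The ergodic sums of $\psi$ and of the phase space contraction rate differ by a bounded amount \cite{MV}. So the Gallavotti--Cohen theorem holds, in its original form, for the equilibrium measure of $\phi$ as soon as the unstable Jacobian has modulus of continuity $o(1/|\log r|)$. Such a modulus need not satisfy the Dini condition.

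\medskip
\noindent{\bf 4)} Our bounds are optimal among all potentials with a given exponent. We do not claim that every individual potential with $\kappa>0$ violates the symmetry.

\end{document}
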